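# Lambek grammars with arbitrary unary postulates: context-freeness with an optimal size bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanazawa proved that the Lambek calculus with brackets recognizes only context-free languages. We prove that this remains true for any family of monotone unary operators, subject to any set of postulates $uA\to vA$ where $u,v$ are strings of operators. A grammar of size $N$ has an equivalent context-free grammar of size $2^{O(N)}$. We show unconditionally that this is optimal, already for Lambek's original calculus. For the bracket calculi themselves we construct the context-free grammar in time $N^{O(1)}2^{O(r)}$, where $r$ is an order parameter that ignores brackets and modalities. Derivability and parsing are therefore polynomial at bounded order, with no bound on the nesting of brackets.

## 1. Introduction

### 1.1 Previous results

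Pentus [12] proved that Lambek grammars generate only context-free languages. Kanazawa [4], repairing an argument of Jäger [3], extended this to Moortgat's bracket calculus $\mathbf L\Diamond$ [9], to the variant $\mathbf L^*\Diamond$ with empty antecedents, and to their multimodal versions. He left open the calculi with the unit. Kuznetsov [7] settled the unimodal one, $\mathbf L^*_{\mathbf 1}\Diamond$, and conjectured that his method extends to the multimodal one.

These results allow no modal laws beyond residuation. Plummer [15] treated the postulates T ($A\to\Diamond A$) and 4 ($\Diamond\Diamond A\to\Diamond A$) over the *nonassociative* calculus.

The constructions in [12, 4] take all types up to a given length as nonterminals. For a grammar of size $N$ there can be $2^{\Theta(N\log N)}$ of them, even at order one. A polynomial translation is known for grammars with one division and no modalities [6].

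Derivability in the Lambek calculus is polynomial at bounded order [14]. For $\mathbf L^*\Diamond$, Kanovich, Kuznetsov, Morrill and Scedrov [5] obtained time $\mathrm{poly}(N,2^R,N^B)$, where $R$ is the order and $B$ is the nesting depth of brackets and modalities. Kuznetsov [7] extended this bound to the unit. Parsing when the brackets are not given is studied in [11].

### 1.2 Setting

Let $F$ be a set of unary operators, and let $P\subseteq F^*\times F^*$ be arbitrary. Formulas are built from atoms by $\bullet,\backslash,/$ and the operators in $F$. The calculus $\mathbf L(P)$ has two versions, which we treat together.

- In the *restricted* version, antecedents are nonempty sequences of formulas.
- In the *unrestricted* version, antecedents may be empty and there is a constant $\mathbf 1$.

The axioms are $A\to A$ and, in the unrestricted version, $\to\mathbf 1$. The *logical rules* are those of Lambek [8], with the usual unit rule:

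$$\frac{\Gamma\,A\,B\,\Delta\to C}{\Gamma\,(A\bullet B)\,\Delta\to C}\qquad
\frac{\Gamma\to A\quad\Delta\to B}{\Gamma\,\Delta\to A\bullet B}\qquad
\frac{\Gamma\,\Delta\to C}{\Gamma\,\mathbf 1\,\Delta\to C}$$

$$\frac{\Pi\to A\quad\Gamma\,B\,\Delta\to C}{\Gamma\,\Pi\,(A\backslash B)\,\Delta\to C}\qquad
\frac{A\,\Gamma\to B}{\Gamma\to A\backslash B}$$

together with the mirror images of the last two for $/$. We add:

- the cut rule;
- *monotonicity*: from $A\to B$ infer $fA\to fB$, for $f\in F$;
- the *postulates* $uA\to vA$, for all $(u,v)\in P$ and all formulas $A$.

We write $\vdash$ for derivability.

Let $F_0\subseteq F$. A *hedge* is a sequence of trees. A *tree* is a formula or an expression $\langle\Delta\rangle_f$, where $\Delta$ is a hedge and $f\in F_0$. Empty hedges are excluded in the restricted version. The *yield* $y(\Gamma)$ is obtained by erasing the brackets. The sequence of formulas $\Gamma^\flat$ is defined tree by tree:

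$$A^\flat=A,\qquad \langle\Delta\rangle_f^\flat=f\textstyle\prod\Delta^\flat .$$

Here $\prod$ is the iterated product, and the empty product is $\mathbf 1$.

A *grammar* consists of a finite lexicon of pairs $(a,A)$, a target formula $D$, and a set $F_0$. It generates $a_1\dots a_n$ if $\vdash\Gamma^\flat\to D$ for some hedge $\Gamma$ with yield $A_1\dots A_n$, where each $(a_i,A_i)$ is in the lexicon.

The *residuated case* is the one in which $F$ consists of pairs $\Diamond_i,\Box_i$, the postulates are

$$\Diamond_i\Box_iA\to A,\qquad A\to\Box_i\Diamond_iA,$$

and $F_0$ consists of diamonds. This gives the multimodal calculi $\mathbf L\Diamond_{\rm m}$ and $\mathbf L^*_{\mathbf 1}\Diamond_{\rm m}$ (see Section 6). The latter is conservative over $\mathbf L^*\Diamond_{\rm m}$ by cut elimination. Taking all diamonds for $F_0$ gives the notion of recognition in [4]. Taking $F_0=\emptyset$ gives Jäger's s-recognition.

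We use three parameters.

- The *size* $N$ is the number of symbols in the lexicon and target.
- The *modal depth* $b$ is the largest number of unary operators on a branch of one of their formulas.
- The *alternation depth* $r$ is defined using signs. A succedent has sign $+$, a member of an antecedent has sign $-$, and the sign flips exactly on entering the denominator of a division. Products of sign $+$ and divisions of sign $-$ have *kind* $\otimes$. The other binary connectives have kind ⅋. Then $r$ is the largest number of maximal runs of equal kind along a branch, skipping unary operators. It does not depend on the sign of the whole formula.

The order $R$ of [5] satisfies $r\le 2R+2$. Indeed, the kind can change only on entering a denominator, on passing from a division to a product, or on passing from a product to a division. A branch has at most $R$ steps of the first two sorts, and one of them separates any two steps of the third sort.

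The size of a context-free grammar (CFG) is the total length of its productions. All constants in $O$ and $\Omega$ are absolute.

### 1.3 New results

**Theorem 1.** *For every $F$ and $P$, every grammar over either version of $\mathbf L(P)$ generates a context-free language. It has an equivalent CFG of size $N^{O(1)}2^{O(r+b)}$, and hence of size $2^{O(N)}$.*

This covers T, 4, inclusions and commutations between modalities, and operators without residuals. It also covers the multimodal calculus with the unit. The set $P$ need not be finite or even recursive. Some restriction on postulates is necessary: letting brackets commute with their neighbours already gives non-context-free languages [10].

**Theorem 2.** *In the residuated case, an equivalent CFG can be computed in time $N^{O(1)}2^{O(r)}$. Hence membership of a word of length $n$, with no brackets supplied, is decidable in time $N^{O(1)}2^{O(r)}(n+1)^3$. Derivability of a bracketed sequent of size $N$ and alternation depth $r$ is decidable in time $N^{O(1)}2^{O(r)}$.*

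This removes the dependence on $B$ from [5, 7].

**Theorem 3.** *For every $k\ge1$ there is a Lambek grammar of size $O(k)$ such that every equivalent CFG has size $\Omega(2^{k/2}/k^2)$. It has three letters, one type per letter, two atoms, and no unary operators or unit. Its language is the same in all the calculi above.*

So the worst-case size of the CFG is $2^{\Theta(N)}$ in Pentus's theorem, in Kanazawa's theorem, and in Theorem 1. Moreover, $2^{O(r)}$ cannot be replaced by $2^{o(r)}$ in the construction of Theorem 2.

Section 2 proves a subformula property for $\mathbf L(P)$. Section 3 uses it to reduce to bracket-free antecedents. Sections 4 and 5 build a small CFG for those antecedents. Sections 6 and 7 prove Theorems 2 and 3.

We freely use four facts, each proved by a direct induction.

1. Derivability is closed under substitution of formulas for atoms.
2. If $\vdash A\to B$, derivability is preserved by replacing an occurrence of $B$ of sign $-$ by $A$, or an occurrence of $A$ of sign $+$ by $B$.
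3. Adjacent members $A\,B$ of an antecedent are interchangeable with $A\bullet B$.
4. (*Balance.*) In a derivable sequent, each atom occurs equally often with each sign.

## 2. Normal derivations

Let $\le$ be the least preorder on $F^*$ that contains $P$ and is compatible with concatenation. Then $u\le v$ implies $\vdash uA\to vA$.

A formula is *modal* if it begins with a unary operator, and *plain* otherwise. Every formula is uniquely $uX$ with $X$ plain. We call $X$ its *core*.

Operators separated by binary connectives can still interact. For example, $f(p\bullet(p\backslash gA))\to fgA$ is derivable. The following definitions account for this.

Fix a set $\mathcal N$ of sequents. Let $X[\ ]$ be a formula with one hole whose main connective is binary. It is a *left projection* if $X[E]\to E$ is in $\mathcal N$ for every formula $E$. It is a *right projection* if $E\to X[E]$ is in $\mathcal N$ for every $E$. A *step* replaces a whole formula $uX[C]$ by $uC$, where $C$ is modal.

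- Write $A\searrow A'$ if zero or more steps with left projections lead from $A$ to $A'$.
- Write $B'\nearrow B$ if zero or more steps with right projections lead from $B$ to $B'$.
- Write $A\sqsubseteq B$ if there are plain $X,Y$ and words $u\le v$ such that
$$A\searrow uX,\qquad (X\to Y)\in\mathcal N,\qquad vY\nearrow B.$$

These notions are monotone in $\mathcal N$. So there is a least set $\mathcal N$ that contains the atomic axioms $p\to p$ (and $\to\mathbf 1$, if present) and is closed under the logical rules and the three rules below. In these rules, $A,B$ are modal and $X,Y$ are plain.

- **(M)** Infer $A\to B$, provided $A\sqsubseteq B$.
- **(L)** From $\Gamma X\Delta\to C$ infer $\Gamma A\Delta\to C$, provided $A\searrow uX$ for some $u\le\varepsilon$.
- **(R)** From $\Gamma\to Y$ infer $\Gamma\to B$, provided $vY\nearrow B$ for some $v\ge\varepsilon$.

Call the members of this least set *normal*. Each has a finite *normal derivation*. The provisos are side conditions and do not count towards its height.

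Normal sequents are derivable, since the set of derivable sequents has all these closure properties. In particular, $A\searrow A'$ implies $\vdash A\to A'$, and $B'\nearrow B$ implies $\vdash B'\to B$.

By balance, applied with a fresh atom in the hole, the hole of a projection has the sign of the whole context. Hence every formula in a normal derivation is an occurrence in the end sequent, with the same sign.

Let $\mathrm{Cut}(B)$ be the statement that normal sequents are closed under cuts on $B$.

**Lemma 4.**

(a) *$A\to A$ is normal.*

(b) *If $A\searrow uC$, $\ C\sqsubseteq C'$, $\ vC'\nearrow B$ and $u\le v$, then $A\sqsubseteq B$.*

(c) *Let $A\sqsubseteq B$. Suppose that, for each of $A,B$ that is plain, $\mathrm{Cut}$ holds for all its proper subformulas. Then $A\to B$ is normal.*

*Proof.* (a) Use the usual induction on $A$, with (M) when $A$ is modal.

(b) A step remains a step when a word is prefixed, and $\le$ is compatible with concatenation.

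(c) Fix witnesses for $A\sqsubseteq B$. Suppose $A$ is plain and its reduction is nonempty. The first step leads to a modal proper subformula $C$ such that $A\to C$ is normal and $C\sqsubseteq B$. By $\mathrm{Cut}(C)$ we may replace $A$ by $C$. Treat $B$ in the same way.

Each of $A,B$ is now either modal, or plain with an empty reduction. If both are plain, $A\to B$ is normal by the definition of $\sqsubseteq$. Otherwise one of (M), (L), (R) applies. ∎

**Lemma 5.** *If $A\to B$ is normal, then $A\sqsubseteq B$.*

*Proof.* This is immediate if both formulas are plain.

Let $A$ be plain and $B$ modal. Follow the occurrence $B$ up a normal derivation until it is principal, necessarily in (R) or (M).

In the case (R), we have $vY\nearrow B$ with $\varepsilon\le v$. Replacing $B$ by $Y$ along the branch gives a normal derivation of $A\to Y$. Thus $A\sqsubseteq B$.

In the case (M), the branch ends in $C\to B$, where $C\sqsubseteq B$ and $C$ is a modal occurrence in $A$. Write $A=X[C]$. Given any formula $E$, replace both traced occurrences $C$ and $B$ by $E$ along the branch, and put a normal derivation of $E\to E$ on top.

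Logical inferences remain correct, and their side premises are unchanged. If $C$ lies in the principal formula of an (L) or (R) inference, it survives into the premise. It therefore lies strictly inside the plain formula that is retained, and the same projections justify the modified inference.

Thus $X[E]\to E$ is normal for every $E$. Hence $A\searrow C\sqsubseteq B$, and so $A\sqsubseteq B$.

If $A$ is modal and $B$ is plain, follow $A$ upwards instead. It becomes principal in (L), or in an instance $A\to C$ of (M) with $B=X[C]$. The same replacements apply. In the second case they show that $X$ is a right projection.

If both formulas are modal, the last rule is (M), (L) or (R). The first case is immediate. In the other two, apply the cases already proved to the premise, and then use Lemma 4(b). ∎

**Proposition 6.** *Every derivable sequent is normal.*

*Proof.* Let $\mathrm{Tr}(B)$ be the statement that $A\sqsubseteq B\sqsubseteq D$ implies $A\sqsubseteq D$, for all $A,D$. We prove $\mathrm{Cut}(B)$ and $\mathrm{Tr}(B)$ by induction on the size of $B$, in three steps.

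*Step 1: $\mathrm{Cut}(B)$ for plain $B$.* Use Lambek's argument, with a subsidiary induction on the sum of the heights. A cut with an atomic axiom disappears. A cut permutes with any inference in which the cut formula is not principal. This includes (L) and (R), whose provisos do not mention the context. A plain formula is never principal in (M), (L) or (R). So the only remaining cuts are the usual principal ones. They reduce to cuts on smaller formulas, or disappear when $B=\mathbf 1$.

*Step 2: $\mathrm{Tr}(B)$.* Write $B=wZ$ with $Z$ plain. We already have $\mathrm{Cut}(Z)$. Consider the reduction of $B$ in a witness for $A\sqsubseteq B$.

- If it is empty, then $A\searrow uC$, where $u\le w$ and $C\to Z$ is normal. Put $A_1=A$.
- Otherwise its first step leads to some $wC$ with $C\to Z$ normal. Put $A_1=wC$ and $u=w$. Then $A\sqsubseteq A_1$, and $A_1$ is smaller than $B$.

In both cases $A_1\searrow uC$ and $u\le w$. Symmetrically, $B\sqsubseteq D$ gives $vC'\nearrow D_1$, where $w\le v$ and $Z\to C'$ is normal. Here either $D_1=D$, or $D_1\sqsubseteq D$ and $D_1$ is smaller than $B$.

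By $\mathrm{Cut}(Z)$ and Lemma 5, $C\sqsubseteq C'$. By Lemma 4(b), $A_1\sqsubseteq D_1$. At most two uses of $\mathrm{Tr}$ for smaller formulas give $A\sqsubseteq D$.

*Step 3: $\mathrm{Cut}(B)$ for modal $B$.* Let the premises be $\Gamma\to B$ and $\Delta B\Delta'\to E$. After permutations as in Step 1, $B$ is principal in both.

The first premise ends in (M) or (R). So there is $A\sqsubseteq B$ such that either $A$ is modal and $\Gamma=A$, or $A$ is a plain proper subformula of $B$ and $\Gamma\to A$ is normal.

The second premise ends in (M) or (L). So there is $D$ with $B\sqsubseteq D$ such that either $D=E$ is modal and $\Delta,\Delta'$ are empty, or $D$ is a plain proper subformula of $B$ and $\Delta D\Delta'\to E$ is normal.

Step 2 gives $A\sqsubseteq D$, so $A\to D$ is normal by Lemma 4(c). At most two cuts on proper subformulas of $B$ give $\Delta\Gamma\Delta'\to E$. This completes the induction.

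Normal sequents are therefore closed under cut. By Lemmas 4(c) and 5, $A\to B$ is normal exactly when $A\sqsubseteq B$. Lemma 4(a,b) now gives all axioms, all postulates, and closure under monotonicity. ∎

## 3. Removing the brackets

Let $\Phi$ be a finite set of formulas closed under subformulas. For $B\in\Phi$ put

$$\mathrm{Flat}(B)=\{\Gamma\in\Phi^*:\ \vdash\Gamma\to B\}.$$

Let $H(\Phi)$ be the following, possibly infinite, set of context-free productions on $\Phi$:

- *flat productions* $B\Rightarrow\Gamma$, for $\Gamma\in\mathrm{Flat}(B)$;
- *bracket productions* $B\Rightarrow C$, whenever $\vdash uC\to B$ for some $u\in F_0^*$.

**Proposition 7.** *For $B\in\Phi$ and $\alpha\in\Phi^*$, we have $B\Rightarrow^*\alpha$ if and only if $\vdash\Gamma^\flat\to B$ for some hedge $\Gamma$ with yield $\alpha$.*

*Proof.* The forward direction is an induction on the parse tree, using cut and monotonicity.

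For the converse, call a bracket pair *wide* if it does not enclose exactly one tree. Let $\mu(\Gamma)$ be the number of pairs plus the number of wide pairs. We use induction on $\mu(\Gamma)$, for all $\Phi$ simultaneously. If $\mu(\Gamma)=0$, a flat production applies.

Otherwise write $\Gamma=\Gamma_1\langle\Delta\rangle_u\Gamma_2$. Here $\langle\ \rangle_u$ is a nonempty nest of pairs, chosen so that $\Delta$ is not a single bracketed tree. Put $A=u\prod\Delta^\flat$.

Follow $A$ up a normal derivation of $\Gamma^\flat\to B$ until it is principal, in (M) or (L). We obtain a reduction $A\searrow u'Z$ with $Z$ plain. Let $E$ be the succedent of that inference in the case (M), and let $E=Z$ in the case (L). Replacing $A$ by $E$ along the branch, we get

$$\vdash u'Z\to E,\qquad \vdash\Gamma_1^\flat\,E\,\Gamma_2^\flat\to B. \tag{1}$$

In the case (M), $E\in\Phi$, because $E$ has sign $+$ and all occurrences created by $\flat$ have sign $-$. In that case the definition of $\sqsubseteq$ also gives a subformula $Y$ of $E$ with $\vdash Z\to Y$ and $\vdash u'Y\to E$.

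*Case 1: $\Delta$ is a formula $C\in\Phi$.* Then $Z$ is a subformula of $C$, so $E\in\Phi$ for either rule. Since $\vdash uC\to E$, there is a production $E\Rightarrow C$. Apply the induction hypothesis to $\Gamma_1E\Gamma_2$.

In the remaining cases $\prod\Delta^\flat$ is the core of $A$, and the innermost pair of the nest is wide. It suffices to find $Y\in\Phi$ with

$$\vdash\Delta^\flat\to Y,\qquad \vdash\Gamma_1^\flat\,(uY)\,\Gamma_2^\flat\to B, \tag{2}$$

because the induction hypothesis then applies to both $\Delta$ and $\Gamma_1\langle Y\rangle_u\Gamma_2$.

*Case 2: the reduction is empty.* For (M), the formula $Y$ above satisfies (2). For (L), we have $E=\prod\Delta^\flat$, and we apply the induction hypothesis directly to $\Gamma_1\Delta\Gamma_2$.

*Case 3: the reduction begins by replacing $uX[C]$ with $uC$.* By (1), $\vdash\Gamma_1^\flat(uC)\Gamma_2^\flat\to B$. If the occurrence $C$ lies within a formula of $\Delta$, then $Y=C$ satisfies (2).

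Otherwise, since $C$ is modal, $C=S^\flat$ for a bracketed subtree $S$ of $\Delta$. Write $y(\Delta)=\beta\,y(S)\,\gamma$. Let $\Delta'$ be $\Delta$ with $S$ replaced by a fresh atom $q$. Since $X$ is a left projection, $\vdash\Delta'^\flat\to q$. By induction, $q\Rightarrow^*\beta q\gamma$ in $H(\Phi\cup\{q\})$.

By balance, a production has exactly one $q$ on its right if its left side is $q$, and none otherwise. So the nodes labelled $q$ form a single branch of the parse tree. All productions on that branch are flat, since $q\Rightarrow q$ is flat. Composing them by cut gives $\beta',\gamma'\in\Phi^*$ such that

$$\vdash\beta' q\,\gamma'\to q,\qquad \beta'\Rightarrow^*\beta,\qquad\gamma'\Rightarrow^*\gamma,$$

where the last two derivations are in $H(\Phi)$.

Substitute $uC$ for $q$ and cut. This shows $\vdash\Theta^\flat\to B$ for $\Theta=\Gamma_1\,\beta'\langle S\rangle_u\gamma'\,\Gamma_2$. No pair has been added or become wide, and the innermost pair of the nest is no longer wide. So $\mu(\Theta)<\mu(\Gamma)$, and $B\Rightarrow^*y(\Theta)\Rightarrow^*y(\Gamma)$. ∎

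## 4. A small grammar for proof nets

The criterion below is a variant of Pentus's [13], with adjacent connectives of the same kind merged. The use of boundary profiles follows the idea of his tabular algorithm [14].

### 4.1 Nets

Fix a set of $\lambda$ *leaves* and a symmetric relation of *admissible* pairs of leaves. *Terms* are built from leaves by $\otimes$ and ⅋. A *list* is a nonempty sequence of terms, considered up to rotation. The axioms are the admissible pairs, and the rules are

$$\frac{\Gamma,U,V}{\Gamma,\ U\,⅋\,V}\qquad\qquad\frac{\Gamma,U\qquad V,\Delta}{\Gamma,\ U\otimes V,\ \Delta}.$$

Place the leaves of a list around a circle. Each *gap* between consecutive leaves carries a connective or a comma. One comma closes the cycle. A *linking* is a perfect matching of the leaves into admissible pairs by noncrossing chords. The chords divide the disc into *regions*. Every derivation determines a linking.

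A *block* is a maximal connected set of connectives of one kind in a term. The *graph* of a linking has the blocks and regions as vertices, and has edges

- from each block to its child blocks;
- from each ⅋-block to the regions of its gaps;
- to each $\otimes$-block from the regions of its gaps.

A linking is a *net* if this graph is acyclic and every region has exactly one gap that is not a $\otimes$. A link *escapes* a block if exactly one of its ends lies in the subterm rooted at that block.

**Lemma 8.** *A list is derivable if and only if it has a net. A list with at least two members has a derivation without one-member lists if and only if it has a net in which every block, except possibly the root ⅋-blocks, is escaped by some link.*

*Proof.* We first show by induction that the linking of a derivation is a net. This is clear for axioms. The ⅋-rule leaves the regions unchanged. The block of its new connective has no incoming edge, so no cycle arises.

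The $\otimes$-rule fuses two regions, one from each premise, into a region $\rho$. This region contains the new connective, and its only non-$\otimes$ gap is a comma. Thus $\rho$ has no incoming edge.

Delete $\rho$. The remaining graph has two parts, one for each premise, which share only the block $T$ of the new connective. If $U$ has root $\otimes$, the first part is a subgraph of the first premise's graph, with $T$ in place of the root block of $U$. Otherwise it is such a subgraph together with $T$, which has no incoming edge in that part. The same holds for $V$. Two acyclic graphs sharing one vertex have an acyclic union.

Conversely, we show that every net comes from a derivation, by induction on the number of connectives. If there are none and there are $m$ leaves, then there are $m$ commas and $m/2+1$ regions. So $m=2$ and the list is an axiom. If a member has root ⅋, replace that connective by a comma and use the ⅋-rule.

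Otherwise take the first block in a topological order. It is the root block of a member $U\otimes V$. The non-$\otimes$ gap in the region of this root connective must be a comma, since a ⅋ there would belong to an earlier block.

Cut the disc from the connective to that comma. No link is crossed, and we obtain linkings of two lists $\Gamma,U$ and $V,\Delta$. Each half of the cut region has exactly one non-$\otimes$ gap, a comma. Both new graphs map homomorphically to the old one, so they are acyclic. Apply the induction hypothesis and the $\otimes$-rule.

For the second assertion, note that links connect all members of a derived list, by induction on the derivation. Every subterm is a member of some list in the derivation. So if there are no one-member lists, every block is escaped.

Suppose instead that a one-member list occurs. A lowest one is a premise of the $\otimes$-rule. While its member has root $\otimes$, pass to a premise, which again has one member. This cannot end at an axiom. So we reach a one-member list whose member has root ⅋ and parent $\otimes$. Its block is not a root block of the end list, and it is not escaped. ∎

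From now on, in the restricted version, a list counts as derivable only if it has a derivation without one-member lists.

### 4.2 The grammar

Give each gap a *level*. Commas and root ⅋-blocks have level $0$, and root $\otimes$-blocks have level $1$. A child block has level one more than its parent. Thus the $\otimes$-gaps are exactly those of odd level.

The *code* of a list, read from its closing comma, is the word $g_0\ell_1g_1\dots\ell_mg_m$ of its levels and leaves. Both $g_0=0$ and $g_m=0$ represent the closing comma.

**Lemma 9.** *For every $d\ge1$, one can construct in time $\lambda^{O(1)}2^{O(d)}$ a CFG with the following property. Consider any list with levels at most $d$, having at least two members in the restricted version. Its code is generated if and only if the list is derivable.*

*Proof.* A *segment* is any word $g_0\ell_1\dots\ell_mg_m$ with $m\ge0$ and $0\le g_i\le d$, together with a noncrossing admissible perfect matching of its leaves. Two gaps are in the same region if no link separates them. The region of $g_0$ and $g_m$ is the *outer* region.

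A *node* is a pair $(k,I)$, where $I$ is a maximal nonempty interval of gaps of level at least $k$. For $k>0$, its parent is the node of level $k-1$ containing $I$. A link *escapes* $(k,I)$ if exactly one of its ends is adjacent to a gap in $I$.

The graph of a segment has the nodes and regions as vertices, and edges from parents to children. In addition, a gap of level $k$ contributes an edge between its region and the level-$k$ node containing it. This edge points to the region if $k$ is even, and to the node if $k$ is odd.

In the code of a list, the nodes of positive level are exactly the blocks of positive level. The single node of level $0$ stands for the commas and root ⅋-blocks, and has no incoming edge. So this graph is acyclic exactly when the graph of Section 4.1 is.

The *boundary* of a segment consists of its outer region and the nodes containing its first or last gap. Let $c$ be the number of gaps of even level in the outer region, not counting $g_0$. The segment is *good* if:

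1. its graph is acyclic;
2. $c\le1$, and every other region has exactly one gap of even level;
3. in the restricted version, every node outside the boundary is escaped.

A *profile* of a good segment records:

- the numbers $g_0$, $g_m$, $\min_i g_i$ and $c$;
- which boundary nodes are escaped;
- the restriction to the boundary of some topological order of the graph.

The boundary nodes form two chains of length at most $d+1$, which coincide up to level $\min_i g_i$. The recorded order is an interleaving of these chains with one further element. So there are $2^{O(d)}$ possible records. We take all of them as nonterminals.

Every segment with $m>0$ arises from shorter ones by one of two operations:

- *concatenation* of $s_1$ and $s_2$, identifying the last gap of $s_1$ with the first gap of $s_2$, which must have the same level;
- *wrapping* $s_1$ into $g\,\ell\,s_1\,\ell'g'$, with a new link between $\ell$ and $\ell'$.

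The graph of each constituent embeds in that of the result. Indeed, distinct nodes of the same level remain separated by a gap of lower level. Vertices outside the boundary of a constituent acquire no new gaps, edges or escaping links. Hence the constituents of a good segment are good.

Call the union of the boundaries of the constituents and of the result the *interface*. The recorded levels determine its identifications:

- A concatenation identifies the two outer regions, and the nodes of equal level containing the shared gap.
- A wrapping extends the level-$k$ node at an end of $s_1$ to the adjacent new gap exactly when that gap has level at least $k$.

All new edges lie in the interface. An old link escapes an extended node exactly when it escaped that node's part in its own constituent. The nodes escaped by a new link are determined by the four gaps adjacent to its ends. Thus the numbers and escape bits of the result can be computed from the profiles of the constituents and the new levels. Conditions 2 and 3 for the result can be checked from the same data.

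The productions are as follows. They omit the first gap of a segment.

- $\pi\Rightarrow\varepsilon$, for every profile $\pi$ of a one-gap segment.
- $\pi\Rightarrow\pi_1\pi_2$, for concatenation.
- $\pi\Rightarrow\ell\,h\,\pi_1\,\ell'g'$, for wrapping. Here $\ell,\ell'$ is admissible, $h$ is the first level of $\pi_1$, and $g'$ is the last level of $\pi$.

A production of the last two forms is included when three tests succeed. The numbers and bits of $\pi$ must be the computed ones. Conditions 2 and 3 must hold. Finally, the orders recorded in all its profiles, together with the new edges, must form an acyclic relation on the interface. Each test takes time polynomial in $d$.

We claim that $\pi$ generates exactly the words, without their first gap, of the good segments having profile $\pi$.

Given such a segment and a topological order, decompose the segment and restrict the order to its constituents. The resulting profiles pass the tests, and induction applies.

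Conversely, take a production, and take good segments with topological orders realizing the profiles on its right side. Extend the acyclic relation on the interface to a linear order. Two linear orders that agree on their common elements have a common linear extension. Apply this once for each constituent. The overlap is that constituent's boundary, where the orders agree. We obtain a topological order of the whole graph that induces the order recorded in $\pi$. This proves the claim.

Finally, add a start symbol $S$ and productions $S\Rightarrow0\,\pi$ for all $\pi$ with $g_0=g_m=0$ and $c=1$. Lemma 8 gives the result. ∎

## 5. Proof of Theorem 1

Let $A$ be a modal formula and $s$ a sign. A *jump* from $A^s$ leads to an occurrence $C$ in $A$ such that:

- $C$ is the immediate argument of a unary operator and has the same sign as $A$;
- $\vdash A\to C$ if $s=-$, and $\vdash C\to A$ if $s=+$.

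The associated *jump rule* infers a sequent with a member $A$ of sign $s$ from the same sequent with $C$ in its place.

A *presentation* of $\Phi$ consists of a set $J$ of jumps and a set $\mathrm{Ax}$ of derivable sequents $A\to B$ between modal formulas of $\Phi$. We require that every derivable sequent over $\Phi$ follow from $\mathrm{Ax}$, the atomic axioms and $\to\mathbf 1$ (if present), using only logical rules and the jump rules of $J$.

Given a presentation, define a *choice tree* for each signed formula of $\Phi$. Atoms and $\mathbf 1$ give signed leaves. Binary connectives are translated by

$$\begin{aligned}
(A\bullet B)^-&=A^-\,⅋\,B^-, & (A\bullet B)^+&=B^+\otimes A^+,\\
(A\backslash B)^-&=A^+\otimes B^-, & (A\backslash B)^+&=B^+\,⅋\,A^-,\\
(B/A)^-&=B^-\otimes A^+, & (B/A)^+&=A^-\,⅋\,B^+.
\end{aligned}$$

A modal $A^s$ gives a *choice node*. Its children are a leaf labelled $A^s$ and the trees of $C^s$, one for each jump from $A^s$ to $C$ in $J$. A *resolution* is a term obtained by replacing each choice node by one of its children.

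**Proposition 10.** *Suppose the formulas of $\Phi$ have alternation depth at most $r$, and $\Phi$ has a presentation whose choice trees have total size $M$. Then each $\mathrm{Flat}(B)$ has a CFG of size $M^{O(1)}2^{O(r)}$. It can be computed within that bound from the trees and $\mathrm{Ax}$.*

*Proof.* Declare admissible the pairs $p^-,p^+$ and the pairs $A^-,C^+$ with $(A\to C)\in\mathrm{Ax}$. First suppose that no leaf is a unit. We claim that

$$\vdash A_1\dots A_n\to B\iff\text{some list of resolutions of }A_1^-,\dots,A_n^-,B^+\text{ is derivable.}\tag{3}$$

For the forward direction, use induction on a derivation in the presentation. An axiom gives an admissible pair. A logical rule gives the corresponding rule for lists. A jump rule selects a child of a choice node.

For the converse, a resolution of $A^s$ is the translation of a formula $A'$ obtained by performing some jumps, with the remaining outermost modal subformulas treated as leaves. We have $\vdash A\to A'$ if $s=-$, and $\vdash A'\to A$ if $s=+$.

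By induction on derivations and inspection of the six translation clauses, a derivable list of such terms has exactly one member of sign $+$. Rotate that member to the end and read it as the succedent. Each rule for lists then becomes a logical rule. So $\vdash A_1'\dots A_n'\to B'$, and cuts give the left side of (3). In the restricted version, the absence of one-member lists says precisely that antecedents are nonempty.

For units we use Kuznetsov's device [7]. Take a fresh atom $q$, put $e=q\backslash q$, and make $q^-,q^+$ admissible. Replace each leaf $\mathbf 1^s$ by the translation of $e^s$. Replace every other original leaf $C^+$ by the translation of $(e\bullet C\bullet e)^+$, keeping $C^+$ as a leaf.

Then (3) holds for the modified trees. For the forward direction, move all left unit inferences up to the axioms. These take the forms $\mathbf 1^k\to\mathbf 1$ and $\mathbf 1^kA\,\mathbf 1^l\to C$, where $A\to C$ is an axiom. The sequents $e^k\to e$ and $e^kA\,e^l\to e\bullet C\bullet e$ follow by logical rules. For the converse, substitute $\mathbf 1$ for $q$, which makes $e$ equivalent to $\mathbf 1$.

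Jumps preserve signs and only delete connectives from a branch. The treatment of units adds at most two blocks to a branch. So all levels are at most $d=r+2$.

The level of a binary node in a choice tree is determined by its ancestors. The codes of the resolutions of a tree are therefore described by a regular expression with $O(M)$ symbols: use concatenation at binary nodes and union at choice nodes.

Hence there is a finite transducer of size polynomial in $M$ that relates the codes of lists of resolutions of $A_1^-,\dots,A_n^-,B^+$ to the word $A_1\dots A_n$. In the restricted version it requires $n\ge1$. By (3), $\mathrm{Flat}(B)$ is the image of the language of Lemma 9 under this transducer. The standard triple construction [1] produces a CFG for the image in polynomial time. ∎

*Proof of Theorem 1.* Let $\Phi$ be the set of subformulas of the grammar, so $|\Phi|\le N$. Take all jumps, and all derivable sequents between modal formulas of $\Phi$. The rules (L) and (R) are jump rules, so this is a presentation by Proposition 6.

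A route in a choice tree to an occurrence $z$ is determined by two bits for each unary operator above $z$. They say whether a jump starts at that operator and whether a jump ends at its argument. Hence $M=O(N^24^b)$.

In $H(\Phi)$, replace the flat productions of each $B$ by the CFG for $\mathrm{Flat}(B)$ from Proposition 10, reading its terminals as the nonterminals in $\Phi$. Keep the at most $N^2$ bracket productions. Add $A\Rightarrow a$ for each lexical entry $(a,A)$, and take the target as start symbol. By Proposition 7 this CFG generates the required language. Its size is $N^{O(1)}2^{O(r+b)}$. ∎

*Remark.* In this generality the CFG cannot always be computed. Proposition 6 and Lemma 5 show that $\vdash up\to vp$ if and only if $u\le v$. This relation is undecidable for some finite $P$, by the unsolvability of the word problem for monoids.

## 6. The residuated case

The usual bracket calculus has hedges as antecedents. Its left logical rules apply in any hedge context, and its modal rules are

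$$\frac{\Gamma[\langle A\rangle_i]\to C}{\Gamma[\Diamond_iA]\to C}\,\Diamond L\qquad
\frac{\Gamma\to A}{\langle\Gamma\rangle_i\to\Diamond_iA}\,\Diamond R\qquad
\frac{\Gamma[A]\to C}{\Gamma[\langle\Box_iA\rangle_i]\to C}\,\Box L\qquad
\frac{\langle\Gamma\rangle_i\to A}{\Gamma\to\Box_iA}\,\Box R.$$

Cut is eliminable, and identity axioms may be taken atomic ([9]; see [4, Section 5] for the unit).

This calculus proves $\Gamma\to C$ exactly when $\vdash\Gamma^\flat\to C$. In one direction, its rules are sound under $\flat$, by monotonicity and the two postulates. In the other, it derives monotonicity, the postulates, and $T\to T^\flat$ for every tree $T$.

The next lemma is a subformula version of Jäger's bracket lemma [3]. The notation $\{q\}$ means that the occurrence under discussion is replaced by a fresh atom $q$.

**Lemma 11.** *Suppose $\Gamma_1\langle\Delta\rangle_i\Gamma_2\to D$ is provable and has no other brackets. Then one of the following holds.*

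(a) *For some occurrence $\Box_iC$ of sign $-$ in $\Delta$, we have $\vdash\Delta\{q\}\to q$ and $\vdash\Gamma_1C\,\Gamma_2\to D$.*

(b) *For some occurrence $\Diamond_iC$ of sign $+$ outside $\Delta$, we have $\vdash\Delta\to C$ and $\vdash(\Gamma_1\,q\,\Gamma_2\to D)\{q\}$.*

*Proof.* Follow the bracket pair up a cut-free proof until it is introduced, by $\Box L$ or $\Diamond R$. Every inference below that point on the branch changes only the inside of the pair or only its outside. The inside inferences are left rules, and can be replayed in any surroundings. The outside inferences can be replayed with any formula in place of the bracketed tree.

For $\Box L$, replay the outside inferences from its premise, and the inside inferences from $q\to q$. This gives (a). For $\Diamond R$, replay the inside inferences from its premise, and the outside inferences from $q\to q$. This gives (b). ∎

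A *cancellation* is a jump of one of the following forms, where $X[\ ]$ is any context, possibly just the hole, and $q$ is fresh:

- from $(\Diamond_iX[\Box_iC])^-$ to $C$, where $\vdash X[q]\to q$;
- from $(\Box_iX[\Diamond_iC])^+$ to $C$, where $\vdash q\to X[q]$.

**Lemma 12.** *Every derivable bracket-free sequent $S$ satisfies one of the following.*

1. *It is an atomic axiom or $\to\mathbf 1$.*
2. *It is $fA\to fB$, where $\vdash A\to B$.*
3. *It follows from derivable sequents by a logical rule or a cancellation.*

*Proof.* Use induction on the size of $S$, and consider the last inference of a cut-free proof. Only $\Diamond L$ and $\Box R$ need attention. Apply Lemma 11 to the premise. The combinations ($\Diamond L$, a) and ($\Box R$, b) give cancellations.

In the other two combinations, $S$ has disjoint occurrences $fA$ of sign $-$ and $fB$ of sign $+$ with $\vdash A\to B$. Moreover, replacing both by $q$ gives a smaller derivable sequent $S'$. Apply the induction hypothesis to $S'$.

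If $S'$ is an axiom, it is $q\to q$, and $S$ has form 2. Otherwise, in the premises and side conditions obtained for $S'$, replace $q$ by $fA$ where it has sign $-$ and by $fB$ where it has sign $+$. This preserves derivability: substitute $fB$ for $q$, then use $\vdash fA\to fB$. So $S$ satisfies the same alternative as $S'$. ∎

Regard diamonds of sign $-$ and boxes of sign $+$ as opening parentheses. Regard the other unary operators as closing parentheses. A path in a signed formula is *well nested* if its operators form a well-formed string of parentheses.

**Lemma 13.** *Suppose an atom $q$ occurs exactly twice in a derivable bracket-free sequent, once as a whole antecedent member or as the whole succedent. Then the path to the other occurrence, from the root of its formula, is well nested.*

*Proof.* Use induction on size and Lemma 12. An axiom is immediate, and alternative 2 is impossible. For a logical rule, balance puts both occurrences in the same premise. The path loses at most one binary connective, so induction applies.

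For a cancellation, induction applies directly unless the other $q$ lies in the principal formula. In that case it lies in $C$, by balance for the premise. The path within $C$ is well nested, by induction on the premise. The path through $X$ is well nested, by induction on the side condition, which is a smaller sequent. The whole path consists of an opening operator, the path through $X$, a closing operator, and the path within $C$. So it is well nested. ∎

*Proof of Theorem 2.* Let $\mathrm{Ax}$ consist of the sequents $fA\to fB$ over $\Phi$ with $\vdash A\to B$. Let $J$ consist of the jumps

- from $(\Diamond_iX[\Box_iC])^-$ to $C$, where $\vdash X[\Box_iC]\to\Box_iC$;
- from $(\Box_iX[\Diamond_iC])^+$ to $C$, where $\vdash\Diamond_iC\to X[\Diamond_iC]$,

for which the path through $X$ is well nested and preserves the sign. By Lemma 13, balance and substitution, $J$ contains every cancellation over $\Phi$. By Lemma 12 and induction on size, $(J,\mathrm{Ax})$ is a presentation.

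Within a signed formula, each occurrence is the target of at most one jump in $J$. The jump must start at the opening operator that matches the closing operator immediately above the target. Hence each occurrence is reached at most once in the choice tree, and $M=O(N^2)$.

To compute the presentation, let $\Phi_h$ consist of the formulas in $\Phi$ of size at most $h$. The presentation of $\Phi_h$ depends only on which sequents $A\to B$ with $A,B\in\Phi_{h-1}$ are derivable. Given that presentation, Proposition 10 and context-free membership tests determine the same information for $\Phi_h$. At most $N$ rounds suffice, in total time $N^{O(1)}2^{O(r)}$.

It remains to compute the bracket productions. We claim that it suffices to keep those of the forms $\Diamond_iE\Rightarrow E$ and $E\Rightarrow\Box_iE$, where $\Diamond_i\in F_0$ and both sides are in $\Phi$.

Suppose $\vdash uC\to B$ with $u\in F_0^*$ and $B,C\in\Phi$. We derive $B\Rightarrow^*C$ by induction on $|u|$. For empty $u$, use a flat production. For $u=\Diamond_iu'$, apply Lemma 11 to $\langle u'C\rangle_i\to B$ and substitute the displayed occurrence for $q$.

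- In case (a), there is a subformula $\Box_iE$ of $C$ with $\vdash u'C\to\Box_iE$ and $\vdash E\to B$. Then $B\Rightarrow E\Rightarrow\Box_iE\Rightarrow^*C$.
- In case (b), there is a subformula $\Diamond_iE$ of $B$ with $\vdash u'C\to E$ and $\vdash\Diamond_iE\to B$. Then $B\Rightarrow\Diamond_iE\Rightarrow E\Rightarrow^*C$.

Now assemble the CFG as in Theorem 1. Standard cubic parsing gives the bound for membership.

Finally, to decide a bracketed sequent $\Gamma\to C$, let $\Phi$ be the set of subformulas of $\Gamma^\flat$ and $C$, and test whether $\Gamma^\flat\in\mathrm{Flat}(C)$. The translation $\flat$ increases size linearly. The only binary connectives it adds are products above the original formulas, so it increases alternation depth by at most one. ∎

## 7. The lower bound

Erasing all unary operators turns a derivation in $\mathbf L(P)$ into a derivation in the ordinary Lambek calculus, with or without the unit. So a grammar without operators has the same language for every $P$ and $F_0$. We may therefore work with ordinary cut-free derivations. The argument applies to both versions.

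### 7.1 Types that compose monotone maps

For a word $x\in\{\mathsf i,\mathsf o\}^*$ and a formula $Z$, define

$$\varepsilon[Z]=Z,\qquad(\mathsf ix)[Z]=p\backslash x[Z],\qquad(\mathsf ox)[Z]=x[Z]\bullet p.$$

In an antecedent, $\mathsf i$ consumes a $p$ on the left and $\mathsf o$ emits a $p$ on the right.

For $t\ge0$, let $\theta_x(t)$ be the number of occurrences of $\mathsf o$ in $x$ preceded by at most $t$ occurrences of $\mathsf i$. Thus

$$\theta_\varepsilon=0,\qquad\theta_{\mathsf ox}=1+\theta_x,\qquad\theta_{\mathsf ix}(0)=0,\qquad\theta_{\mathsf ix}(t+1)=\theta_x(t). \tag{4}$$

Fix $K\ge1$. A *map* will mean a nondecreasing function $\varphi$ from $\{0,\dots,K\}$ to itself with $\varphi(K)=K$. Put

$$\hat\varphi=\mathsf o^{\varphi(0)}\ \mathsf i\,\mathsf o^{\varphi(1)-\varphi(0)}\cdots\mathsf i\,\mathsf o^{\varphi(K)-\varphi(K-1)}.$$

This word has $K$ occurrences of each letter, and $\theta_{\hat\varphi}(t)=\varphi(\min(t,K))$.

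Let $c$ be a second atom. For $n\ge1$, let $C_n$ be the product of $n$ copies of $c$.

**Lemma 14.** *For maps $\varphi_1,\dots,\varphi_n,\psi$, the sequent*
$$\hat\varphi_1[c]\ \dots\ \hat\varphi_n[c]\to\hat\psi[C_n]$$
*is derivable if and only if $\varphi_n\circ\dots\circ\varphi_1\ge\psi$ pointwise.*

*Proof.* Consider more generally the sequents

$$p^{m_0}\,x_1[c]\,p^{m_1}\dots x_n[c]\,p^{m_n}\to z[C_n]. \tag{5}$$

Define $Q_0(t)=m_0+t$ and $Q_j(t)=m_j+\theta_{x_j}(Q_{j-1}(t))$. Call (5) *safe* if $Q_n(t)\ge\theta_z(t)$ for all $t\ge0$. For the sequent in the lemma, safety is the stated inequality.

Consider four *moves*:

1. Delete an initial $\mathsf o$ of $x_j$ and increase $m_j$ by one.
2. Delete an initial $\mathsf i$ of $x_j$ and decrease $m_{j-1}$ by one, if $m_{j-1}>0$.
3. Delete an initial $\mathsf i$ of $z$ and increase $m_0$ by one.
4. Delete an initial $\mathsf o$ of $z$ and decrease $m_n$ by one, if $m_n>0$.

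Each move is a logical rule read upwards, with side premise $p\to p$ in moves 2 and 4. By (4), a sequent is safe before a move exactly when it is safe after it.

Suppose (5) has a cut-free derivation. If $z$ is empty, the sequent is safe. Otherwise the last inference is one of the four moves. To see this, consider a side premise $\Pi\to p$. Balance for $c$ excludes every $x_j[c]$ from $\Pi$, and balance for $p$ then forces $\Pi=p$. Safety follows by induction.

Conversely, suppose the sequent in the lemma is safe, and make moves for as long as possible. The following equations hold initially and are preserved:

$$m_0+|z|_{\mathsf i}=|x_1|_{\mathsf i},\qquad m_j+|x_j|_{\mathsf o}=|x_{j+1}|_{\mathsf i}\quad(1\le j<n),\qquad m_n+|x_n|_{\mathsf o}=|z|_{\mathsf o}.$$

When no move applies, each $x_j$ is either empty, or begins with $\mathsf i$ and has $m_{j-1}=0$. Hence $Q_j(0)=m_j$ for all $j$.

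The word $z$ cannot begin with $\mathsf i$. If it began with $\mathsf o$, safety would give $m_n\ge1$, and move 4 would apply. So $z$ is empty.

The first equation now forces $x_1$ to be empty and $m_0=0$. The remaining equations successively force every $x_j$ to be empty and every $m_j$ to vanish. We have reached $c\dots c\to C_n$, which is derivable. ∎

### 7.2 Proof of Theorem 3

Put $K=4k$. Define four maps, all fixing $K$, by the following values for $j<K$:

- $\varphi_0(j)=\max(j-2,0)$;
- $\varphi_1$ agrees with $\varphi_0$, except that $\varphi_1(2k)=2k-1$;
- $\varphi_\#(j)=\min(j+2k,K)$;
- $\psi(j)=0$ for $j<2k$, and $\psi(2k+2t)=\psi(2k+2t+1)=2t+1$ for $0\le t<k$.

The grammar $G_k$ assigns the type $\hat\varphi_a[c]$ to each letter $a\in\{0,1,\#\}$. Its target is $\hat\psi[C_{2k+1}]$. Its size is $O(k)$. By balance for $c$, all its words have length $2k+1$, so Lemma 14 determines its language in both versions.

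Let $w=w_0\dots w_{k-1}$ be a binary word. Apply its maps in order to the point $2k+2t+e$, where $0\le t<k$ and $e\in\{0,1\}$. Each letter subtracts $2$, with one exception. If $e=0$, the point is at $2k$ when $w_t$ is read, and then $w_t=1$ subtracts only $1$. The result is $2t+(e\vee w_t)$.

The letter $\#$ then adds $2k$. So for binary words $w,w'$ of length $k$, the word $w\#w'$ sends $2k+2t+e$ to $2t+(e\vee w_t\vee w'_t)$. By Lemma 14,

$$w\#w'\in L(G_k)\iff w_t\vee w'_t=1\text{ for all }t<k. \tag{6}$$

We finish with a standard exchange argument (compare [2]). A CFG of size $s$ for $L(G_k)$ has an equivalent grammar in Chomsky normal form with $\nu=O(s)$ nonterminals.

For each $w\in\{0,1\}^k$, fix a parse tree of $z_w=w\#\bar w$, where $\bar w$ is the bitwise complement. Descend from the root, always to a child with the longer yield, until the yield has length at most $k$. Its length then exceeds $k/2$. Assign to $w$ the nonterminal reached and the interval it spans. There are at most $\nu(2k+1)^2$ possible assignments.

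Suppose $w$ and $w'$ receive the same assignment. Exchanging the two subtrees gives two words of $L(G_k)$. Corresponding positions in the two halves are $k+1$ apart, so the interval contains at most one position from each such pair.

By (6), the two exchanges give $z_w\ge z_{w'}$ and $z_{w'}\ge z_w$ at every binary position of the interval. Hence $w$ and $w'$ agree on a fixed set of more than $k/2-1$ coordinates.

Each assignment therefore serves at most $2^{k/2+1}$ words. It follows that

$$\nu(2k+1)^2\ge2^{k/2-1},$$

and so $s=\Omega(2^{k/2}/k^2)$. ∎
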